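# Ballistic Escape from Prethermalization in a Quenched Interacting Luttinger Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an interaction quench in a Luttinger liquid with resonant three-phonon scattering, without a kinetic or Gaussian approximation. The normal and anomalous phonon densities are obtained in closed form at all times. Our main result concerns the fermionic Green's function inside the light cone. For every quench strength and every Luttinger parameter $K\neq1$, it decays at least exponentially in $\min(x,\Lambda t/m_*)$, where $\Lambda$ is the cutoff and $m_*$ the effective mass. A matching bound holds on average over $K$. The prethermal region is therefore invaded ballistically and its amplitude decays exponentially, whereas kinetic theory predicts a sub-ballistic front and a stretched exponential. For weak quenches we derive the entire crossover function with an error bound. The inverse correlation length is linear in the density of excited phonons, oscillates with $K$, and is parametrically smaller than its thermal value.

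## I. Introduction

An isolated quantum system with a nearly quadratic Hamiltonian relaxes in stages. Its quasi-particles first dephase at fixed occupation numbers, which produces a prethermal state. Their interactions change these occupations only later. The second stage is usually described by kinetic equations, whose error is seldom known.

The Luttinger liquid is a standard setting for this problem. After an interaction quench, its quadratic theory yields algebraic correlations with nonthermal exponents [1]. Buchhold, Heyl and Diehl [2] added the resonant phonon scattering caused by band curvature and solved a kinetic equation numerically. They found thermal correlations below a length growing as $t^{\alpha}$, with a quench-dependent $\alpha<1$. Beyond this length, their prethermal correlations carry an amplitude $\exp(-\mathrm{const}\times t^\alpha)$. The method has since been applied to split condensates [3] and to density modulations in Bose gases [4]. A recent lattice study [5] invokes this scenario for times beyond its simulations.

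A second line of work uses the fact that the resonant Hamiltonian describes free fermionic quasi-particles [6,7]. On this basis, Sotiriadis [8] showed that sufficiently clustering states become Gaussian in these fermions, and bounded the decay of the corrections. Bouchoule, Dubail, Dubois and Gangardt [9] computed the nonthermal phonon distribution of the resulting generalized Gibbs ensemble. The absence of true thermalization in the resonant model is thus known.

These results concern observables at fixed separation as $t\to\infty$. They do not give the spatio-temporal crossover of the Green's function, which is the central claim of Ref. [2]. The difficulty is that the initial state is Gaussian in the phonons, while the dynamics is Gaussian in the fermionic quasi-particles. The physical fermion is moreover a string operator in these quasi-particles. The determinant formulas of nonequilibrium bosonization [10], which require a state that is Gaussian in the fermions, do not apply directly.

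The goal of this work is to determine that crossover. We write the state of each chirality as a random Slater determinant and control the average by Gaussian concentration. We find $\alpha=1$ for every quench, and for weak quenches we obtain the decay function explicitly.

Section II defines the model and Sec. III states the results. The phonon densities are derived in Sec. IV and the Green's function in Sec. V. The appendices contain the supporting estimates.

## II. Interacting Luttinger liquid

We consider the resonant Hamiltonian of Ref. [2] on a ring of length $L$,

$$
H=\sum_q u|q|\,a_q^\dagger a_q+\frac{v_0}{\sqrt L}\sum_{qk>0}\sqrt{|qk(q+k)|}\,\big(a^\dagger_{q+k}a_qa_k+\text{h.c.}\big). \tag{1}
$$

All estimates below are uniform in large $L$, and we write them in the limit $L\to\infty$.

A quench from $K_i$ to $K=\lambda K_i$ prepares a two-mode squeezed vacuum with

$$
n_q=\langle a_q^\dagger a_q\rangle=n\,\nu(|q|/\Lambda),\qquad n=\frac{(\lambda-1)^2}{4\lambda},\qquad m_q=\langle a_qa_{-q}\rangle=\pm\sqrt{n_q(1+n_q)}. \tag{2}
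$$

We allow any cutoff profile with $\nu(0^+)=1$ and $0\le\nu(p)\le\min(1,e^{1-p})$. This includes the sharp cutoff and $\nu(p)=e^{-p}$.

For the right movers, define

$$
\varphi(y)=\sum_{q>0}\sqrt{\frac{2\pi}{Lq}}\,\big(-ia_qe^{iqy}+\text{h.c.}\big),\qquad \rho=\frac{\partial_y\varphi}{2\pi}.
$$

The fermionic quasi-particles $\psi$, with modes $c_k$, obey

$$
\psi^\dagger(y)\psi(y')=\frac{i}{2\pi(y-y'+i0)}:\!e^{-i[\varphi(y)-\varphi(y')]}\!:. \tag{3}
$$

The identity $\sum_k k^2\!:\!c_k^\dagger c_k\!:\;=\frac{4\pi^2}{3}\int dy:\!\rho^3\!:$ turns the right-moving part of Eq. (1) into [6,7]

$$
H_R=\sum_k\Big(uk+\frac{k^2}{2m_*}\Big):\!c_k^\dagger c_k\!:\,,\qquad \frac1{m_*}=\sqrt{\frac2\pi}\,v_0 . \tag{4}
$$

The left movers, marked by a bar, obey the same equations in the mirrored coordinate. From now on lengths are measured in units of $1/\Lambda$, and $\tau=\Lambda^2t/m_*$.

With the regularization of Ref. [2], the equal-time Green's function of the physical fermions satisfies

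$$
|G^<_{t,x}|=\frac{\Lambda}{2\pi}\Big|\big\langle e^{2\pi i(\kappa_+N+\kappa_-\bar N)}\big\rangle_t\Big|,\qquad \kappa_\pm=\frac{K^{1/2}\pm K^{-1/2}}2 . \tag{5}
$$

Here $N=\int dy\,\chi(y)\rho(y)$ counts the right-moving quasi-particles in the smoothed interval $[0,x]$, and $\bar N$ counts the left-moving ones. The window function is

$$
\chi(y)=\frac{\arctan 2y-\arctan2(y-x)}{\pi},\qquad |\hat\chi(q)|^2=\frac{4e^{-|q|}\sin^2(qx/2)}{q^2}. \tag{6}
$$

The resonant approximation presumes $u\gg\Lambda/m_*$. The escape from prethermalization then takes place far inside the light cone $x=2ut$. For the Green's function we therefore take $u\to\infty$ at fixed $x$ and $\tau$. In this limit

$$
\mathcal L(x,\tau)\equiv-\log\frac{2\pi|G^<_{t,x}|}{\Lambda}=-\log\big|W(\kappa_+)W(\kappa_-)\big|,\qquad W(\kappa)=\langle e^{2\pi i\kappa N}\rangle_t. \tag{7}
$$

This factorization follows from the usual clustering argument. The velocity $u$ only translates the two chiral unitaries in Eq. (5) in opposite directions. Each unitary can be approximated in mean square by a finite sum of exponentials linear in the fields. The error is independent of $u$, because the reduced state of each chirality is translation invariant. For such exponentials, the only contraction between the chiralities is a momentum integral containing $m_qe^{-2iuqt}$. It vanishes by the Riemann–Lebesgue lemma.

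The function $W$ itself does not depend on $u$. Without phonon scattering it reduces to the prethermal power law $W\sim x^{-\kappa^2(1+2n)}$ [1].

## III. Summary of main results

The results are expressed through the functions

$$
g_s(r)=8\int_0^\infty\frac{dp}{p}\,n_p\sin^2\frac{ps}2\,\cos pr,\qquad \sigma^2(s)=g_s(0),\qquad w_s(r)=g_s(0)-g_s(r), \tag{8}
$$

$$
J(q,s)=\int_{-\infty}^\infty\frac{dr}{2\pi}\,\cos(qr)\,\frac{1-e^{-w_s(r)}}{r^2},\qquad
\mathcal V(x,\tau)=\frac2{\pi^2}\int_0^\infty\frac{dq}{q^2}\,\sin^2\frac{qx}2\;J(0,q\tau). \tag{9}
$$

The function $\mathcal V$ is homogeneous of degree one in $(x,\tau)$. We take $x,\tau\ge2$ and set

$$
\ell=\min(x,\tau),\qquad \gamma_K=\sin^2\pi\kappa_++\sin^2\pi\kappa_- . \tag{10}
$$

Since $\kappa_+^2-\kappa_-^2=1$, the factor $\gamma_K$ vanishes only at $K=1$. Let $I$ be any compact interval of positive $K$ that excludes $K=1$. Integrals over $K$ are taken at fixed $n_q$, $x$ and $\tau$.

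*(i) Arbitrary quench.* For every $n>0$ there are constants $c,C>0$, independent of $x$ and $\tau$, such that $c\ell\le\mathcal V\le C\ell$ and

$$
\mathcal L\ \ge\ \frac{2\gamma_K}{1+4n}\,\mathcal V(x,\tau)-C\sqrt\ell\qquad\text{for every }K\in I, \tag{11}
$$

$$
\int_I dK\,\mathcal L\ \le\ C\,(\ell+\log x). \tag{12}
$$

The crossover therefore lies at $x\sim\tau$. In physical units it is

$$
x_*(t)=\Lambda t/m_* .
$$

For all $x\ge x_*$, the Green's function is exponentially small in $t$. This excludes a stretched-exponential amplitude for every $K\ne1$. The irrelevance of the vertex makes the front slow compared with sound, but the front is still ballistic.

*(ii) Weak quench.* There are $n_0>0$ and $C$, depending only on $I$, such that for $n\le n_0$

$$
\int_I dK\,\bigg|\,\mathcal L-\frac{2\gamma_K}{\pi}\int_0^\infty dp\;n_p\min(x,p\tau)\bigg|\ \le\ C\big(n^2\ell+\sqrt{n\ell}+\log x\big). \tag{13}
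$$

The explicit term is of order $n\ell$. Its relative error is thus $O(n)$ when $\ell\to\infty$ with $\log x=o(\ell)$, for any ratio $x/\tau$. In this sense, and in physical units,

$$
\mathcal L\simeq\frac{x_*(t)}{\xi}\,F\Big(\frac{x}{x_*(t)}\Big),\qquad \frac1\xi=\frac2\pi\,\gamma_K\,n\Lambda . \tag{14}
$$

The exponential cutoff gives $F(z)=1-e^{-z}$. The sharp cutoff gives $F(z)=z-z^2/2$ for $z\le1$ and $F(z)=1/2$ for $z\ge1$. Power-law prefactors are contained in the error term $\log x$.

*(iii) Phonon densities.* For all $u$, $n$, $\tau$ and $q>0$, with $s=q\tau$,

$$
n_q(\tau)=\frac{J(q,s)}{q}+\frac{e^{-\sigma^2(s)}}{2\pi qs^2}\int dr\,\cos(qr)\,\big[e^{g_s(r)}-1\big], \tag{15}
$$

$$
e^{2iuqt}\langle a_qa_{-q}\rangle_t=\frac{e^{-\sigma^2(s)}}{2\pi qs^2}\int dr\,\cos(qr)\,\big[1-e^{-\mu_s(r)}\big]. \tag{16}
$$

Here $\mu_s$ is $g_s$ with $n_p$ replaced by $m_p$.

The table compares these results with the kinetic theory of the same Hamiltonian.

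| | Kinetic theory [2] | This work |
|---|---|---|
| Crossover length | $\propto t^\alpha$, with fitted $\alpha<1$ | $\Lambda t/m_*$ |
| Prethermal amplitude | stretched exponential | exponential |
| $1/\xi$ for a weak quench | $\propto(K+K^{-1})\sqrt n\,\Lambda$ | $(2/\pi)\gamma_K\,n\Lambda$ |
| Approach of $n_q$ to its limit | $t^{-2/3}$ | $t^{-2}$ (exponential cutoff) |

## IV. Phonon scattering and the exact phonon densities

### A. Solution of the Heisenberg equation

The density mode is $\rho_q=\sum_kc^\dagger_{k-q/2}c_{k+q/2}=\sqrt{Lq/2\pi}\;a_q$. Under Eq. (4), each term acquires the phase $e^{-iuqt-iks}$ with $s=q\tau$. In real space, this phase separates the two fermion operators by the distance $s$. Equation (3) then gives

$$
e^{iuqt}\rho_q(t)=\frac{i}{2\pi s}\int dy\,e^{-iqy}:\!e^{-iD(y)}\!:,\qquad D(y)=\varphi(y+\tfrac s2)-\varphi(y-\tfrac s2). \tag{17}
$$

This is the operator form of the free streaming of the Wigner function, which was used for coherent density pulses in Ref. [11].

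In the initial state, $\langle:\!D(r)D(0)\!:\rangle=g_s(r)$ and $\langle D(y)\bar D(y')\rangle=\mu_s(y+y')$. The vacuum contraction $\langle\varphi(r)\varphi(0)\rangle_0=-\log(r+i0)+\text{const}$ yields

$$
:\!e^{iD(r)}\!:\;:\!e^{-iD(0)}\!:\;=\Big[1-\frac{s^2}{(r+i0)^2}\Big]:\!e^{i[D(r)-D(0)]}\!:. \tag{18}
$$

Wick's theorem for the phonons now gives

$$
n_q(\tau)=\frac1{2\pi q}\int dr\,e^{iqr}\Big[\frac1{s^2}-\frac1{(r+i0)^2}\Big]e^{-w_s(r)} . \tag{19}
$$

For $q>0$, the Fourier transforms of a constant and of $(r+i0)^{-2}$ both vanish. We may therefore subtract $e^{-\sigma^2(s)}$ from $e^{-w_s}$ in the first term, and $1$ in the second. This gives Eq. (15).

Equation (16) follows in the same way from

$$
\big\langle:\!e^{-iD(y)}\!:\,:\!e^{-i\bar D(y')}\!:\big\rangle=e^{-\sigma^2(s)-\mu_s(y+y')}.
$$

### B. Crossover and long-time limit

From $w_s(r)=16\int dp\,(n_p/p)\sin^2(ps/2)\sin^2(pr/2)$ and the bound on $\nu$, we obtain

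$$
0\le w_s(r)\le Cn\min(1,s^2)\log(1+r^2),\qquad \sigma^2(r)\le Cn\log(1+r^2). \tag{20}
$$

In the second term of Eq. (15), the part linear in $g_s$ equals

$$
n_q\,e^{-\sigma^2(s)}\Big[\frac{\sin(qs/2)}{qs/2}\Big]^2 .
$$

The remainder is controlled by

$$
0\le e^{-\sigma^2(s)}(e^{g_s}-1-g_s)\le\frac{g_s^2}{2},\qquad \int dr\,g_s^2=64\pi\int_0^\infty\frac{dp}{p^2}\,n_p^2\sin^4\frac{ps}2\le Cn^2s .
$$

It follows that $q\,n_q(\tau)$ tends to a function of $s=q\tau$ alone when $q\to0$ at fixed $s$. The crossover momentum is thus proportional to $1/\tau$ for every quench. Expanding at small $s$ gives the exact infrared slope,

$$
n_q(\tau)=n_q+q\,\tau^2\int_0^\infty dp\;p^2n_p(1+n_p)+o(q). \tag{21}
$$

At fixed $q$ and $\tau\to\infty$, the second term of Eq. (15) vanishes and $w_s(r)\to\sigma^2(r)$. Dominated convergence gives

$$
q\,n_q(\infty)=\int\frac{dr}{2\pi}\cos(qr)\,\frac{1-e^{-\sigma^2(r)}}{r^2}. \tag{22}
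$$

This reproduces the ensemble prediction of Ref. [9]. It is never thermal, since that would require $e^{-\sigma^2(r)}$ to decay exponentially, contrary to Eq. (20).

For the exponential cutoff, $\sigma^2(r)=2n\log(1+r^2)$ and

$$
e^{-w_s(r)}=(1+r^2)^{-2n}\bigg[\frac{[1+(r+s)^2][1+(r-s)^2]}{(1+s^2)^2}\bigg]^n .
$$

Deform the contour in Eq. (19) around the vertical cuts that start at $r=i$ and $r=\pm s+i$. The two outer cuts contribute $O(s^{-3-6n})$. Near the central cut, the square bracket is $1-2r^2/s^2+O(s^{-4})$. Hence, at fixed $q$,

$$
n_q(\tau)-n_q(\infty)=\frac{1+2n}{2\pi q^3\tau^2}\int dr\,\frac{\cos qr}{(1+r^2)^{2n}}+O(\tau^{-3}). \tag{23}
$$

## V. Fermion Green's function

We write $\theta=2\pi i\kappa$ and allow $\kappa$ to be complex, with $|\theta|\le\Theta$. Unless stated otherwise, constants $C$ depend only on $\Theta$. Schatten norms are denoted by $\|\cdot\|_p$.

### A. Random Slater determinants

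The reduced state of the right movers is a Gaussian mixture of coherent states. Their amplitudes are $\langle a_q\rangle=\sqrt{n_q/2}\,(\eta_q+i\eta_q')$, where the $\eta$'s are independent standard normal variables. We denote the average over $\eta$ by $\mathbb E$, and the mean of $\varphi$ in a given coherent state by $f$. Then $\mathbb E[f(r)-f(0)]^2=\sigma^2(r)$.

By Eq. (3), a coherent state is a Fermi sea dressed with the phase $e^{if}$. It remains a Slater determinant under Eq. (4). In the co-moving frame, its one-particle projector is

$$
P=e^{-i\tau k^2/2}\,e^{if}P_0\,e^{-if}\,e^{i\tau k^2/2},\qquad P_0=\mathbb 1_{k<0}. \tag{24}
$$

We define

$$
Q=1-P,\qquad B=Q\chi P,\qquad \chi_P=P\chi P,\qquad \chi_Q=Q\chi Q .
$$

The counting statistics of a Slater determinant then gives

$$
W(\kappa)=\mathbb E\,M,\qquad M=e^{\theta\langle N\rangle_P}\det\nolimits_P\big(Pe^{\theta\chi}P\,e^{-\theta\chi_P}\big). \tag{25}
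$$

The determinant is taken on the range of $P$. In finite dimension, $M$ is simply $\det_P(Pe^{\theta\chi}P)$. The regularized form (25) remains valid for an infinite Fermi sea whenever $B$ is Hilbert–Schmidt (cf. Ref. [12]).

The key observation is that $P$ depends on $\eta$ with a Lipschitz constant independent of $L$ and $\tau$. A variation $\delta P$ is unitarily equivalent to $i[\delta f,P_0]$. Exactly $Lq/2\pi$ momenta satisfy $k<0<k+q$, and this factor cancels the normalization of $\varphi$. Therefore

$$
\|\delta P\|_2^2=\sum_{q>0}n_q\big(\delta\eta_q^2+\delta\eta_q'^{\,2}\big)\le n\,|\delta\eta|^2 . \tag{26}
$$

We use two standard, dimension-independent inequalities for a function $S$ of Gaussian variables. They are the logarithmic Sobolev inequality [13] and the Maurey–Pisier inequality [14]:

$$
\mathbb E\,Se^S-\mathbb Ee^S\log\mathbb Ee^S\le\tfrac12\,\mathbb E\,|\nabla S|^2e^S,\qquad
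\mathbb E\,e^{S-\mathbb ES}\le\mathbb E\,e^{\pi^2|\nabla S|^2/8}. \tag{27}
$$

Let $Y=\|QXP\|_2$, where $X$ is a fixed operator of norm at most one. Equation (26) gives $|\nabla Y|^2\le4n$. Following Herbst's argument [13], set $\Phi(\beta)=\log\mathbb Ee^{\beta Y^2}$. The first inequality in Eq. (27) becomes $(\Phi/\beta)'\le8n\Phi'$. Integrating from $\beta=0$, in either direction, gives

$$
\log\mathbb E\,e^{\beta Y^2}\le\frac{\beta\,\mathbb EY^2}{1-8n\beta}\qquad\text{for all }\beta<\frac1{8n}. \tag{28}
$$

### B. Quantum fluctuations of the charge

The decay of $W$ is set by

$$
V=\mathbb E\|B\|_2^2=\mathbb E\big[\langle N^2\rangle_P-\langle N\rangle_P^2\big].
$$

In a coherent state, the term $1$ in the bracket of Eq. (18) produces exactly $|\langle\rho_q(t)\rangle|^2$. Removing it leaves only the term $J$ of Eq. (15). With Eq. (6), we find

$$
V=\frac{\log(1+x^2)}{4\pi^2}+\frac2{\pi^2}\int_0^\infty\frac{dq}{q^2}\,e^{-q}\sin^2\frac{qx}2\;J(q,q\tau). \tag{29}
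$$

Here $J\ge0$, since it is an averaged variance. In particular, $V$ is bounded below by a positive constant for $x\ge2$.

Equation (20) and $1-\cos z\le2|z|^{1/2}$ imply

$$
|e^{-q}J(q,s)-J(0,s)|\le Cn\sqrt q\,\min(1,s^2).
$$

Also $\sin^2(qx/2)\min(1,q^2\tau^2)\le\min(1,q^2\ell^2)$. Hence

$$
V=\mathcal V+\frac{\log(1+x^2)}{4\pi^2}+O(n\sqrt\ell),\qquad \mathcal V\le Cn\ell . \tag{30}
$$

The function $J(0,s)$ is continuous and positive for $s>0$, and it has a positive limit at infinity. It is thus bounded below on $s\ge1$. Restricting the integral (9) to $q\ge1/\tau$ gives $\mathcal V\ge c\ell$, with $c$ depending on $n$ and $\nu$.

For weak quenches we use $0\le w-(1-e^{-w})\le w^2/2$ and Eq. (20). This gives

$$
J(0,s)=4\int_0^\infty dp\,n_p\sin^2\frac{ps}{2}+O\big(n^2\min(1,s^2)\big).
$$

With $\int_0^\infty dq\,q^{-2}\sin^2(bq)\sin^2(b'q)=\frac\pi4\min(b,b')$, we obtain

$$
\mathcal V=\mathcal V_1+O(n^2\ell),\qquad \mathcal V_1=\frac1\pi\int_0^\infty dp\;n_p\min(x,p\tau). \tag{31}
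$$

### C. Exponential decay

For a sharp interval, one would have $e^{\theta\chi}=1+(e^\theta-1)\chi$. Appendix A shows that the smooth edges give only a small correction:

$$
\mathbb E\operatorname{Tr}\big(Pe^{-\theta\chi}Qe^{\theta\chi}P\big)=2(1-\cosh\theta)\,V+O\big((1+n)\sqrt V\big). \tag{32}
$$

Let $\kappa$ be real. Then $e^{\theta\chi}$ is unitary, and the trace in Eq. (32) equals $Y^2$ with $Y=\|Qe^{\theta\chi}P\|_2$. Equation (25) gives

$$
|M|^2=\det\nolimits_P\big(P-Pe^{-\theta\chi}Qe^{\theta\chi}P\big)\le e^{-Y^2}.
$$

Applying Eq. (28) with $\beta=-1/2$, we find

$$
-\log|W(\kappa)|\ge\frac{2\sin^2(\pi\kappa)}{1+4n}\,V-C\sqrt V . \tag{33}
$$

Add this bound for $\kappa_+$ and $\kappa_-$, and insert Eq. (30). Since $\gamma_K$ is bounded below on $I$, the positive term proportional to $\log x$ absorbs the error $\sqrt{\log x}$, up to a constant. This proves Eq. (11).

### D. Matching bound and weak-quench limit

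A lower bound on $|W|$ cannot be obtained in the same way, because the phases of $M$ might cancel in the average. We instead prove an upper bound for complex $\kappa$, and then use analyticity together with $W(0)=1$.

Appendix B constructs a real function $S(\eta)$ with three properties:

$$
|M|\le e^S,\qquad |\nabla S|\le C|\theta|\sqrt n\,\|B\|_2, \tag{34}
$$

$$
\mathbb ES=\operatorname{Re}(\cosh\theta-1)\,V+O\big(\mathbb E\|B\|_4^4+(1+n)\sqrt V\big). \tag{35}
$$

The Maurey–Pisier inequality bounds $\mathbb Ee^{S-\mathbb ES}$ by $\mathbb E\exp(C|\theta|^2n\|B\|_2^2)$. By Eq. (28), this is at most $e^{CnV}$, provided that $n|\theta|$ is below a constant depending on $\Theta$. Under that condition,

$$
\log|W(\kappa)|\le\operatorname{Re}(\cos2\pi\kappa-1)\,V+C\Big[\mathbb E\|B\|_4^4+nV+(1+n)\sqrt V\Big]. \tag{36}
$$

We combine this with a fact about subharmonic functions, proved in Appendix C. Let $\Omega$ be an open disc or ellipse containing $[-R,R]$. If $v\le0$ is subharmonic in $\Omega$, then

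$$
\int_{-R}^Rd\kappa\,|v(\kappa)|\le C(\Omega,R)\,|v(0)| . \tag{37}
$$

Choose $R$ such that $|\kappa_\pm|\le R$ on $I$. On this interval, the derivatives $d\kappa_\pm/dK$ are bounded away from zero. Integrals over $\kappa$ therefore control integrals over $K$.

*Arbitrary quench.* Here the constants may depend on $n$. Since $\|B\|_4^4\le\|B\|_2^2$, Eq. (36) gives $\log|W|\le CV$ in a small disc around $\kappa=0$. The radius of this disc is independent of $x$ and $\tau$.

Because $N$ is self-adjoint, $|W(\kappa)|\le W(i\operatorname{Im}\kappa)$. Thus $W$ is analytic and obeys the same bound in a strip around the real axis. Apply Eq. (37) to $v=\log|W|-CV$ in an ellipse inside this strip. This gives

$$
\int_{-R}^Rd\kappa\,\big|\log|W|\big|\le CV .
$$

Together with Eq. (30), this proves Eq. (12).

*Weak quench.* Appendix A shows that, for $n\le1$,

$$
\mathbb E\|B\|_4^4\le C\,(n^2\ell+\log x). \tag{38}
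$$

The extensive part is smaller than that of $V$ by a factor $n$. Set $\varepsilon=n^2\ell+\sqrt{n\ell}+\log x$. For $n\le n_0$, Eq. (36) holds throughout the disc $|\kappa|<2R$. By Eqs. (30), (31) and (38), the function

$$
v(\kappa)=\log|W(\kappa)|+\operatorname{Re}(1-\cos2\pi\kappa)\,\mathcal V_1-C\varepsilon
$$

is nonpositive there. It is subharmonic, and $v(0)=-C\varepsilon$. Equation (37) therefore yields

$$
\int_{-R}^Rd\kappa\,\Big|\log|W(\kappa)|+2\sin^2(\pi\kappa)\,\mathcal V_1\Big|\le C\varepsilon . \tag{39}
$$

Inserting this into Eq. (7) proves Eq. (13).

### E. Physical interpretation

Equation (39) can be read in the spirit of semiclassical counting arguments [15]. A phonon of momentum $p$ is a particle-hole pair whose members have separated by $p\tau$. If exactly one of them lies in $[0,x]$, the string operator acquires the phase $e^{\pm2\pi i\kappa}$. The mean number of such pairs is

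$$
\int_0^\infty\frac{dp}{2\pi}\,n_p\cdot2\min(x,p\tau)=\mathcal V_1 ,
$$

and Poisson statistics reproduces the rate in Eq. (39). A similar periodic dependence on the phase is known for states that are Gaussian in the fermions [10].

This also shows that correct phonon densities are not enough to obtain $G^<$. The Gaussian Poincaré inequality and Eq. (B3) give

$$
V\le\langle N^2\rangle\le(1+2n)V .
$$

The number variance therefore grows in proportion to $\min(x,\tau)$. Truncating Eq. (5) at the second cumulant, as in Ref. [2], would replace $\gamma_K$ by $\pi^2(\kappa_+^2+\kappa_-^2)$. The higher cumulants thus contribute at leading order, however weak the quench.

## VI. Conclusion

In the Luttinger liquid with resonant phonon scattering, prethermal correlations are destroyed on the ballistic scale $\Lambda t/m_*$. The Green's function decays exponentially in distance below this scale and exponentially in time above it. For weak quenches, Eq. (13) gives the whole crossover, and Eqs. (15) and (16) give the phonon densities for any quench. These results provide a benchmark for kinetic closures of Eq. (1).

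Several questions remain open. The lower bounds on $|G^<|$ hold in the mean over $K$, and the decay constant is fixed only to leading order in $n$. We have not treated the Green's function at distances $x\gtrsim2ut$. Finally, Eq. (1) omits phonon dispersion and off-resonant processes. In a generic system, such terms eventually cause thermalization [16]. Our results do not exclude Kardar–Parisi–Zhang behavior at that later stage.

## Appendix A: Norm estimates

Let $\Delta=e^{if}P_0e^{-if}-P_0$. Up to a phase, its kernel is

$$
\Delta(y,y')=\frac{e^{i[f(y)-f(y')]}-1}{2\pi r},\qquad r=y-y'.
$$

The averages $\mathbb E\Delta^2$ and $\mathbb E\Delta^4$ are translation invariant. They are therefore diagonal in $k$ and unchanged by the time evolution. For any function $X(y)$, we also have

$$
\|[X,P_0]\|_2^2=\frac1{4\pi^2}\int dq\,|q|\,|\hat X(q)|^2. \tag{A1}
$$

*Proof of Eq. (32).* Write $e^{\theta\chi}=1+(e^\theta-1)\chi+E_\theta$. Then $|E_\theta|\le C\chi(1-\chi)$ and $|E_\theta'|\le C|\chi'|$. Both functions have $L^2$ norms bounded uniformly in $x$. By Eq. (A1), $\|[E_\theta,P_0]\|_2\le C$.

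The diagonal of the kernel of $\mathbb E\Delta^2$ is at most $\int dr\,\sigma^2(r)/4\pi^2r^2\le Cn$. Consequently,

$$
\mathbb E\|[E_\theta,P]\|_2^2\le C(1+n).
$$

Insert $Qe^{\theta\chi}P=(e^\theta-1)B+QE_\theta P$, and the analogous expression for $Pe^{-\theta\chi}Q$, into the trace. The Cauchy–Schwarz inequality gives Eq. (32).

*Proof of Eq. (38).* Let $\chi_\tau=e^{i\tau k^2/2}\chi e^{-i\tau k^2/2}$, so that $\|B\|_4\le\|[\chi_\tau,P_0+\Delta]\|_4$. We use two decompositions:

$$
\begin{aligned}
[\chi_\tau,P_0+\Delta]&=[\chi_\tau,P_0]+[\chi_\tau,\Delta]\\
&=[\chi_\tau,P_0]+[\chi,P_0+\Delta]-[\chi,P_0]+[\chi_\tau-\chi,\Delta].
\end{aligned}
$$

In each line, every commutator on the right except the last is unitarily equivalent to $[\chi,P_0]$. By Eq. (A1), each contributes at most $C\log x$ to the fourth power of the norm.

The last commutator has the form $[X,\Delta]$, with $X=\chi_\tau$ or $X=\chi_\tau-\chi$. In both cases $X$ is self-adjoint with norm at most one. Hence

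$$
\mathbb E\|[X,\Delta]\|_4^4\le16\,\mathbb E\operatorname{Tr}X^2\Delta^4=16\sum_k(X^2)_{kk}\,d_k,\qquad d_k=(\mathbb E\Delta^4)_{kk}\ge0 .
$$

For the first choice, $L(X^2)_{kk}\le x$. For the second,

$$
L(X^2)_{kk}=\int\frac{dq}{2\pi}|\hat\chi(q)|^2\,\big|e^{i\tau(kq+q^2/2)}-1\big|^2\le C(\tau|k|+\sqrt\tau).
$$

Taking the better of the two choices gives

$$
\mathbb E\|B\|_4^4\le C\log x+\frac{C\ell}{L}\sum_k(1+k^2)d_k
= C\log x+\frac{C\ell}L\,\mathbb E\big(\|\Delta^2\|_2^2+\|k\Delta^2\|_2^2\big). \tag{A2}
$$

For $n\le1$, the random variables $\Delta(y,y')$ and $\partial_y\Delta(y,y')$ have $L^4(\mathbb E)$ norms at most

$$
h(r)=C\sqrt n\;\frac{\sqrt{\log(2+|r|)}}{1+|r|}.
$$

For $|r|\ge1$, this follows from Eq. (20) and $\mathbb Ef'^2\le Cn$. For $|r|\le1$, write the difference quotient as an integral of $f'e^{if}$ and use also $\mathbb Ef''^2\le Cn$.

By the Minkowski and Hölder inequalities, the kernels of $\Delta^2$ and $k\Delta^2$ have $L^2(\mathbb E)$ norms at most $(h*h)(r)$. Young's inequality gives

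$$
\int dr\,(h*h)^2\le\Big(\int dr\,h^{4/3}\Big)^3\le Cn^2 .
$$

Inserting this into Eq. (A2) proves Eq. (38).

## Appendix B: Expansion of the determinant

Write the operator in Eq. (25) as $P+A$. Expand $e^{\theta\chi}$ in a Dyson series in the off-diagonal part $B+B^\dagger$. Only even orders contribute to $A$. The second-order term has the trace

$$
T(\theta)=\theta^2\int_0^1dz\,(1-z)\operatorname{Tr}\big[B^\dagger e^{\theta z\chi_Q}B\,e^{-\theta z\chi_P}\big]. \tag{B1}
$$

By Hölder's inequality and $\|B\|_\infty\le1$, the higher orders have total trace norm at most $C|\theta|^4\|B\|_4^4$. Likewise, $\|A\|_2\le C|\theta|^2\|B\|_4^2$.

We use the standard bound $|\det(1+A)|\le\exp(\operatorname{Re}\operatorname{Tr}A+\frac12\|A\|_2^2)$ [17]. For a suitable constant $C_1$, it gives $|M|\le e^S$ with

$$
S=\operatorname{Re}\theta\,\langle N\rangle_P+\operatorname{Re}T(\theta)+C_1|\theta|^4\|B\|_4^4 . \tag{B2}
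$$

*Gradient.* The variation of a projector is off-diagonal with respect to $P$ and $Q$. Therefore

$$
|\delta\langle N\rangle_P|=|\operatorname{Tr}\chi\,\delta P|\le\sqrt2\,\|B\|_2\|\delta P\|_2 . \tag{B3}
$$

Each of $\delta B$, $\delta\chi_P$ and $\delta\chi_Q$ has Hilbert–Schmidt norm at most $2\|\delta P\|_2$. Every term in $\delta T$ and in $\delta\|B\|_4^4$ contains one such variation and at least one unvaried factor $B$ or $B^\dagger$. Estimate these two factors in Hilbert–Schmidt norm and all others in operator norm. This gives

$$
|\delta S|\le C|\theta|\,\|B\|_2\|\delta P\|_2 .
$$

With Eq. (26), this is Eq. (34).

*Mean.* Translation invariance gives $\mathbb E\langle N\rangle_P=0$.

The reflection $y\to x-y$ preserves $\chi$, $k^2$ and the distribution of $f$, and it exchanges $P_0$ with $1-P_0$. Averaged traces are thus invariant under $P\leftrightarrow Q$. By cyclicity of the trace, this exchange maps $T(\theta)$ to $T(-\theta)$. Hence $\mathbb ET(\theta)=\mathbb ET(-\theta)$.

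Finally, expand both exponentials in the trace of Eq. (32). The terms with two factors of $B$ sum to

$$
-\theta^2\int_0^1\!dz\int_0^1\!dz'\operatorname{Tr}\big[B^\dagger e^{\theta(z-z')\chi_Q}B\,e^{-\theta(z-z')\chi_P}\big]=-T(\theta)-T(-\theta).
$$

The remaining terms contain at least four such factors and are $O(\|B\|_4^4)$. Equation (32) therefore implies

$$
\mathbb ET(\theta)=(\cosh\theta-1)V+O\big(\mathbb E\|B\|_4^4+(1+n)\sqrt V\big),
$$

which proves Eq. (35).

## Appendix C: Subharmonic functions

By the Riesz decomposition [18], a nonpositive subharmonic function with $v(0)>-\infty$ can be written as

$$
-v(\kappa)=v_h(\kappa)+\int_\Omega\mathsf G(\kappa,\zeta)\,d\omega(\zeta).
$$

Here $v_h\ge0$ is harmonic, $\mathsf G\ge0$ is the Dirichlet Green's function of $\Omega$, and $\omega$ is a positive measure. Harnack's inequality gives $v_h\le Cv_h(0)$ on $[-R,R]$. It remains to show that, for all $\zeta$,

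$$
\int_{-R}^Rd\kappa\,\mathsf G(\kappa,\zeta)\le C\,\mathsf G(0,\zeta).
$$

Fix a compact convex neighborhood of $[-R,R]$ inside $\Omega$. For $\zeta$ in this neighborhood, the left side is bounded because the logarithmic singularity is integrable, and $\mathsf G(0,\zeta)$ is bounded below. For $\zeta$ outside it, $\mathsf G(\cdot,\zeta)$ is positive and harmonic in the neighborhood, so Harnack's inequality applies again. Integrating over $\omega$ proves Eq. (37).
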